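\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{a4}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\osc}{osc}

\title{A pathwise approach to the critical fluctuations\\ of disordered mean field models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give short proofs of the two theorems of Collet and Dai Pra on the critical fluctuations of the Curie-Weiss and Kuramoto models in a random environment. In both models the non-critical directions are controlled by variation of constants. For spins, Doob's inequality then finishes the proof. For rotators, one quadratic change of variable and Gronwall's lemma couple the critical mode to the limiting diffusion, with error $N^{-1/4+\delta}$. The computation also shows that the Kuramoto theorem needs a correction. The stated diffusion is the limit in a frame rotating at a random speed, which is proportional to the sample mean of the frequencies. We prove the corrected statement for the whole range of parameters, and we show that the rotation cannot be omitted.
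\end{abstract}

\tableofcontents

\section{Introduction}

In a system of $N$ particles with mean field interaction, the empirical measure follows a deterministic McKean-Vlasov equation as $N\to\infty$. Around a linearly stable equilibrium its fluctuations are Gaussian and of size $N^{-1/2}$. At a critical point the linearized equation has a neutral direction. Along it the fluctuations grow to size $N^{-1/4}$, and they must be observed on a time scale that diverges with $N$. For homogeneous systems this was established by Dawson \cite{Daw} and by Comets and Eisele \cite{CE}.

Collet and Dai Pra \cite{CD} (see also \cite{Col}) added an i.i.d.\ environment and found two different behaviors. In the Curie-Weiss model the critical fluctuation moves linearly, with a Gaussian slope, on the time scale $N^{1/4}$. In the Kuramoto model it becomes, on the time scale $N^{1/2}$, a planar diffusion with cubic drift, which explodes if the disorder is strong. These are Theorems 2.3 and 3.2 of \cite{CD}; all our references are to the arXiv version. Their proofs use the Lyapunov criterion of \cite{CE} for collapsing processes, tightness, and martingale problems. For rotators they also use a negative Sobolev norm and perturbed test functions \cite{PSV}. We know of no substantially different proof.

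The subject of this paper is a direct proof of both theorems. It has the following steps.
\begin{itemize}
\item Each non-critical coordinate solves a damped scalar equation, and is bounded by variation of constants. For rotators the Fourier coefficients are bounded by $1$, and each use of this estimate gains a factor $N^{-1/4}$. Two uses are enough, so no function space is needed.
\item For spins the noise is negligible on the entire time interval, and the equation for the critical coordinate can simply be integrated.
\item For rotators a single quadratic correction turns the equation for the critical coordinate into the limiting one, up to small errors. We compare the two solutions path by path. This replaces the tightness and martingale problem arguments, and gives a rate.
\end{itemize}

\emph{Theorem 3.2 of \cite{CD} is not correct as stated when the frequencies are nonzero.} Their sample mean has order $N^{-1/2}$, so in a time of order $N^{1/2}$ it turns the system through an angle of order one. This rotation is missing from the limit in \cite{CD}. Theorem \ref{thK} below restores it, and Proposition \ref{prnec} shows that it changes the law. The scaling, the cubic and noise coefficients, the collapse and the explosion threshold are all as in \cite{CD}. In the synchronized phase with weak disorder, a rotation of the same origin was observed numerically in \cite{BS} and proved by Lu\c con and Poquet \cite{LP}.

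Several of our ingredients have earlier sources. The critical directions and the scalings are taken from \cite{CD}. Our quadratic correction is the leading part of their perturbed test function, for a linear test function. Its deterministic counterpart is the amplitude expansion of \cite{BNS,Cra}. The combination of It\^o's formula, stopping times and pathwise error bounds comes from the theory of amplitude equations for stochastic PDEs; see Bl\"omker, Hairer and Pavliotis \cite{BHP}. Aleandri and Dai Pra \cite{AD} use normal forms for critical fluctuations in finite dimension. Completing a martingale to a Brownian motion with independent noise is a classical device, and the notation $\prec$ is adapted from \cite{EKY}. The proofs themselves rely only on textbook stochastic calculus \cite{RY}.

Throughout, $T>0$ is fixed and
\[
\e:=N^{-1/4}.
\]
We write \emph{w.h.p.}\ for ``with probability tending to $1$ as $N\to\infty$''. Probabilities include the environment, and constants $C$ do not depend on $N$.

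\section{The Random Curie-Weiss Model}

\subsection{Description of the Model}

Fix $\beta>0$ and an even probability $\mu$ on $\mathbb R$ whose support $\mathscr D$ has $n<\infty$ points. Site $j\in\{1,\dots,N\}$ carries a constant field $\eta_j\in\mathscr D$ and a spin $\sigma_j\in\{-1,1\}$. The spin flips at rate
\[
e^{-\beta\sigma_j(m+\eta_j)},\qquad m:=\frac1N\sum_{k=1}^N\sigma_k .
\]
We call $L_N$ the generator of this chain and $\rho_N(t)$ the empirical measure of the pairs $(\sigma_j(t),\eta_j)$. At time $0$ these pairs are i.i.d.\ with law
\[
q_*(\sigma,d\eta):=\frac{e^{\beta\sigma\eta}}{2\cosh(\beta\eta)}\,\mu(d\eta).
\]

\subsection{Limiting Dynamics}

The measure $q_*$ is the paramagnetic equilibrium of the McKean-Vlasov equation \cite{DH}. The linearization around it is described by the operator
\[
\mathfrak L\phi(\eta):=\cosh(\beta\eta)\phi(\eta)-\beta\int\phi\,d\nu,
\qquad \nu(d\eta):=\frac{\mu(d\eta)}{\cosh(\beta\eta)} .
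\]
We work at the critical point, that is, we assume
\begin{equation}\label{crit}
\beta\int\frac{\mu(d\eta)}{\cosh^2(\beta\eta)}=1 .
\end{equation}

\begin{lemma}\label{lmspec}
The operator $\mathfrak L$ is self-adjoint and nonnegative on $L^2(\nu)$. Its kernel consists of the multiples of $\varphi_0(\eta):=1/\cosh(\beta\eta)$.
\end{lemma}

We complete $\varphi_0$ to a basis $\varphi_0,\dots,\varphi_{n-1}$ of eigenvectors, with eigenvalues $0=\lambda_0<\lambda_1\le\dots\le\lambda_{n-1}$.

\subsection{Dynamics of Critical Fluctuations}

Set $\tilde\rho_N(t):=N^{1/4}(\rho_N(t)-q_*)$ and
\[
Y_i^{(N)}(t):=\int\sigma\varphi_i(\eta)\,d\tilde\rho_N(N^{1/4}t).
\]

\begin{definition}
Processes $\xi_N$ \emph{collapse to zero} if $\sup_{t\le T}|\xi_N(t)|\to0$ in probability.
\end{definition}

\begin{theorem}\label{thCW}
For $i\ge1$ the processes $Y_i^{(N)}$ collapse to zero. The process $Y_0^{(N)}$ converges in law on $[0,T]$ to $t\mapsto 2\mathscr Ht$, where $\mathscr H$ is a centered Gaussian variable of variance $\int\tanh^2(\beta\eta)\,\mu(d\eta)$.
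\end{theorem}

This is Theorem 2.3 of \cite{CD}. It is proved in Section \ref{secCW}.

\section{The Random Kuramoto Model}

\subsection{Description of the Model}

The rotators $x_1,\dots,x_N\in\mathbb R/2\pi\mathbb Z$ solve
\begin{equation}\label{kur}
dx_j=\Big[\omega\eta_j+\frac\theta N\sum_{k=1}^N\sin(x_k-x_j)\Big]dt+dB_j .
\end{equation}
The $\eta_j$ are uniform on $\{-1,1\}$, the $x_j(0)$ are uniform on the circle, and the $B_j$ are standard Brownian motions. All of these are independent. Again $\rho_N(t)$ is the empirical measure of the pairs $(x_j(t),\eta_j)$.

\subsection{Limiting Dynamics}

The uniform law $q_*$ of $(x,\eta)$ is an equilibrium of the McKean-Vlasov equation. For $\omega<\frac12$ it loses linear stability at $\theta=1+4\omega^2$ \cite{DH}. Accordingly we assume
\[
0\le\omega<\tfrac12,\qquad \theta=1+4\omega^2,\qquad\text{and put}\quad \lambda:=1-4\omega^2>0 .
\]
The neutral directions are the real and imaginary parts $v_1^{(1)},v_1^{(2)}$ of
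\[
(1+2i\omega\eta)e^{ix}=(\cos x-2\omega\eta\sin x)+i(\sin x+2\omega\eta\cos x).
\]
The other directions in the basis of \cite{CD} are
\begin{equation}\label{noncrit}
\begin{gathered}
\eta\cos x+2\omega\sin x,\qquad 2\omega\cos x-\eta\sin x,\\
\sin hx\pm i\eta\cos hx,\qquad \cos hx\pm i\eta\sin hx\qquad(h\ge2).
\end{gathered}
\end{equation}

\subsection{Dynamics of Critical Fluctuations}

With $\tilde\rho_N(t):=N^{1/4}(\rho_N(t)-q_*)$, the \emph{critical process} is
\[
V_N(t):=\int\big(v_1^{(1)}+iv_1^{(2)}\big)\,d\tilde\rho_N(\sqrt N t).
\]
A \emph{non-critical process} is $\int v\,d\tilde\rho_N(\sqrt Nt)$, with $v$ one of the functions \eqref{noncrit}. Define
\[
\gamma:=\frac{(1+4\omega^2)^2(1-8\omega^2)}{4(1-4\omega^2)^3(1+\omega^2)},\qquad
\kappa:=\frac{\omega(1+4\omega^2)}{1-4\omega^2},\qquad
G_N:=\frac1{\sqrt N}\sum_{j=1}^N\eta_j .
\]
A \emph{complex Brownian motion} is a process $W=(W^{(1)}+iW^{(2)})/\sqrt2$, with $W^{(1)},W^{(2)}$ independent standard Brownian motions. The equation
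\begin{equation}\label{lim}
dV=-\gamma|V|^2V\,dt+\sqrt\theta\,dW,\qquad V(0)=0,
\end{equation}
has a locally Lipschitz drift, so it has a unique strong solution up to explosion. Its real and imaginary parts form the system in Theorem 3.2 of \cite{CD}. Put
\[
T_r:=\inf\{t\ge0:|V(t)|^2\ge r\},\qquad T_{N,r}:=\inf\{t\ge0:|V_N(t)|^2\ge r\}.
\]
Finally, let $G$ be a standard Gaussian variable independent of $V$, and let
\[
\widetilde V(t):=e^{i\kappa Gt}\,V(t).
\]

\begin{theorem}\label{thK}
\begin{enumerate}
\item[(a)] If $\omega\le\frac1{2\sqrt2}$, then $V$ does not explode, every non-critical process collapses to zero, and
\[
\big(e^{-i\kappa G_Nt}V_N(t),\,V_N(t)\big)_{t\le T}\ \longrightarrow\ \big(V(t),\,\widetilde V(t)\big)_{t\le T}\quad\text{in law.}
\]
\item[(b)] If $\frac1{2\sqrt2}<\omega<\frac12$, then $V$ almost surely explodes in finite time. For every $r>0$, the collapse and the convergence in (a) hold with $t$ replaced by $t\wedge T_{N,r}$ for the particle system and by $t\wedge T_r$ for the limit.
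\end{enumerate}
\end{theorem}

For $\omega=0$ we have $\kappa=0$ and $\gamma=\frac14$, which is the homogeneous case \cite[Theorem 3.3]{CD}. We shall deduce Theorem \ref{thK} from the following coupling.

\begin{proposition}\label{prcoup}
Enlarge the probability space by one independent Brownian motion. For every $N$ there is on this space a solution $V$ of \eqref{lim}, independent of $G_N$, with the following property. For all $r,\delta>0$ and every non-critical process $\xi_N$, w.h.p.
\[
\sup_{t\le T\wedge T_r}\Big(\big|V_N(t)-e^{i\kappa G_Nt}V(t)\big|+|\xi_N(t)|\Big)\le N^{-\frac14+\delta}.
\]
\end{proposition}

In \cite{CD} the limit of $V_N$ itself is said to be $V$. The next statement rules this out.

\begin{proposition}\label{prnec}
Let $\omega>0$ and $r>0$. Then $\widetilde V(\cdot\wedge T_r)$ and $V(\cdot\wedge T_r)$ have different laws on $[0,T]$. In case (a), so do $\widetilde V$ and $V$.
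\end{proposition}

\begin{remark}
In Section 6.2 of \cite{CD}, the expansion of the quadratic term omits the harmonic of order zero, $\int\eta\,d\tilde\rho_N=N^{-1/4}G_N$. This is small, but it enters the generator multiplied by $N^{1/4}$. The omission has no effect on $|V_N|$. Our proof also applies unchanged to deterministic signs $\eta_j$ with $G_N\to g$, with $g$ in place of $G$. For balanced signs, $g=0$, it gives exactly the conclusion stated in \cite{CD}.
\end{remark}

\section{Collapsing processes}

All the collapse estimates come from one deterministic inequality. For a function $M$ on $[0,\tau]$ write
\[
\osc M:=\sup\{|M(t)-M(s)|:\ 0\le s\le t\le\tau,\ t-s\le1\}.
\]

\begin{lemma}\label{lmdamp}
Let $\operatorname{Re}\Lambda>0$. Let $z,f,M$ be complex c\`adl\`ag functions on $[0,\tau]$ with $M(0)=0$ and $z(t)=z(0)+\int_0^t(-\Lambda z+f)\,ds+M(t)$. Then
\[
\sup_{t\le\tau}|z(t)|\le|z(0)|+C_\Lambda\Big(\sup_{t<\tau}|f(t)|+\osc M\Big),
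\]
where $C_\Lambda$ depends only on $\Lambda$.
\end{lemma}

\begin{proof}
Variation of constants gives
\[
z(t)=e^{-\Lambda t}\big(z(0)+M(t)\big)+\int_0^te^{-\Lambda(t-s)}\Big[f(s)+\Lambda\big(M(t)-M(s)\big)\Big]ds .
\]
Now use $|M(t)-M(s)|\le(1+t-s)\osc M$, also with $s=0$.
\end{proof}

The rest of this section is needed only for rotators. Given stopping times $\tau=\tau_N\le T\e^{-2}$ and processes (or random variables) $X=X_N$, we write
\[
X\prec\e^\alpha\qquad\text{if, for every $\delta>0$,}\quad \sup_{t\le\tau}|X(t)|\le\e^{\alpha-\delta}\quad\text{w.h.p.}
\]
Such bounds can be added and multiplied. We write $O_\prec(\e^\alpha)$ for a term that is $\prec\e^\alpha$.

A continuous complex local martingale $M$ with $M(0)=0$ has \emph{rate} $q$ if $d[M,\overline M]=q\,dt$. By L\'evy's theorem, if $M$ has rate $1$ and $[M,M]=0$, then $M$ is a complex Brownian motion independent of the initial $\sigma$-field.

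\begin{lemma}\label{lmmart}
Let $M=M_N$ have rate $q$.
\begin{enumerate}
\item[(i)] If $q\le C\e^4$, then $\osc M\prec\e^2$.
\item[(ii)] If $q\prec\e^6$, then $M\prec\e^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The Burkholder-Davis-Gundy inequality gives, for $p\ge2$,
\[
E\sup_{\ell\le t\le \ell+2}|M(t)-M(\ell)|^p\le C_p\,\e^{2p}.
\]
Markov's inequality and a union bound over the integers $0\le\ell\le T\e^{-2}$ yield $P(\osc M>\e^{2-\delta})\le C\e^{p\delta-2}$. Take $p>2/\delta$.

(ii) Stop $M$ when $[M,\overline M]$ reaches $\e^{4-\delta}$. Since $\tau\le T\e^{-2}$, w.h.p.\ this does not happen by time $\tau$. By Doob's inequality, the modulus of the stopped martingale ever exceeds $\e^{2-\delta}$ with probability at most $\e^\delta$.
\end{proof}

\section{Proofs for the Random Curie-Weiss Model}\label{secCW}

\subsection{Preliminaries}

In this section $c:=\cosh(\beta\eta)$, $s:=\sinh(\beta\eta)$ and $\Delta(f):=\int f\,d(\rho_N-q_*)$. The letters $\phi,\psi$ denote real functions on $\mathscr D$. Since $\mu$ is even, $m=\Delta(\sigma)$.

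\paragraph{Proof of Lemma \ref{lmspec}.}
The bilinear form
\[
\int\psi\,\mathfrak L\phi\,d\nu=\int\psi\phi\,d\mu-\beta\int\frac\psi c\,d\mu\int\frac\phi c\,d\mu
\]
is symmetric. By Cauchy-Schwarz and \eqref{crit}, $\beta(\int\phi/c\,d\mu)^2\le\int\phi^2d\mu$, with equality exactly when $\phi$ is a multiple of $1/c$. \qed

\subsection{Expansion of the Infinitesimal Generator}

We have $L_N\sigma_j=2\sinh(\beta(m+\eta_j))-2\sigma_j\cosh(\beta(m+\eta_j))$. By the addition formulas,
\[
L_N\Delta(\sigma\phi)=2\cosh(\beta m)\int(s-\sigma c)\phi\,d\rho_N+2\sinh(\beta m)\int(c-\sigma s)\phi\,d\rho_N .
\]
Under $q_*$, the conditional means of $s-\sigma c$ and $c-\sigma s$ given $\eta$ are $0$ and $1/c$. Hence
\begin{multline}\label{CWexact}
L_N\Delta(\sigma\phi)=2\cosh(\beta m)\big[\Delta(s\phi)-\Delta(\sigma c\phi)\big]\\
+2\sinh(\beta m)\Big[\int\phi\,d\nu+\Delta(c\phi)-\Delta(\sigma s\phi)\Big].
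\end{multline}
Let $y_i:=\Delta(\sigma\varphi_i)$ and
\[
\tau:=\inf\{t\ge0:\max_i|y_i(t)|\ge\e^{3/4}\}\wedge T\e^{-1}.
\]
We write $O_P(\e^\alpha)$ for a term whose supremum over the indicated times, divided by $\e^\alpha$, is bounded in probability.

By Chebyshev's inequality, $y_i(0)$ and the time-independent quantities $\Delta(\phi)$ are $O_P(\e^2)$. Every $\Delta(\sigma\phi)$, and in particular $m$, is a linear combination of the $y_i$, so it is at most $C\e^{3/4}$ in modulus for $t<\tau$. Expanding $\cosh(\beta m)$ and $\sinh(\beta m)$ in \eqref{CWexact} therefore gives, for $t<\tau$,
\begin{equation}\label{CWexp}
L_Ny_i=-2\lambda_iy_i+2\Delta(s\varphi_i)-2\beta m\,\Delta(\sigma s\varphi_i)+O_P(\e^{9/4}).
\end{equation}
The martingale $M_i(t):=y_i(t)-y_i(0)-\int_0^tL_Ny_i$ has jumps of size at most $C/N$, occurring at total rate at most $CN$. So $E\,M_i(T\e^{-1})^2\le C\e^3$, and by Doob's inequality
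\begin{equation}\label{CWmart}
\sup_{t\le T\e^{-1}}|M_i(t)|=O_P(\e^{3/2}).
\end{equation}

\subsection{Collapsing Terms}

Let $i\ge1$. The last three terms in \eqref{CWexp} are $O_P(\e^{3/2})$, and $\osc M_i\le2\sup|M_i|$. Lemma \ref{lmdamp} with $\Lambda=2\lambda_i$ gives
\begin{equation}\label{CWfast}
y_i=O_P(\e^{3/2})\quad\text{on }[0,\tau],\qquad i\ge1 .
\end{equation}

\subsection{Identification of the Limit and Convergence}

\paragraph{Proof of Theorem \ref{thCW}.}
The function $s\varphi_0=\tanh(\beta\eta)$ is odd, while $\varphi_0$ and $\nu$ are even. Thus $s\varphi_0$ is orthogonal to $\varphi_0$ in $L^2(\nu)$, and lies in the span of $\varphi_1,\dots,\varphi_{n-1}$. By \eqref{CWfast}, $m\,\Delta(\sigma s\varphi_0)=O_P(\e^{9/4})$ for $t<\tau$. Moreover
\[
\Delta(s\varphi_0)=\e^2\mathscr H_N,\qquad \mathscr H_N:=N^{-1/2}\sum_{j=1}^N\tanh(\beta\eta_j).
\]
Integrating \eqref{CWexp} for $i=0$ and using \eqref{CWmart}, we get
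\begin{equation}\label{CWslow}
y_0(t)=2\e^2\mathscr H_N\,t+O_P(\e^{5/4})\quad\text{on }[0,\tau].
\end{equation}
By \eqref{CWfast} and \eqref{CWslow}, $\max_i|y_i(\tau)|=O_P(\e)$. If $\tau<T\e^{-1}$, this maximum is at least $\e^{3/4}$ by right-continuity. Hence $\tau=T\e^{-1}$ w.h.p.

Since $Y_i^{(N)}(t)=\e^{-1}y_i(\e^{-1}t)$, we conclude that on $[0,T]$
\[
Y_0^{(N)}(t)=2\mathscr H_Nt+O_P(\e^{1/4}),\qquad Y_i^{(N)}(t)=O_P(\e^{1/2})\quad(i\ge1).
\]
Finally, $\mathscr H_N\to\mathscr H$ in law by the central limit theorem. \qed

\section{Proofs for the Random Kuramoto Model}

\subsection{Preliminaries}

Let $B_0$ be the additional Brownian motion. We use the filtration generated by the $\eta_j$, the $x_j(0)$ and $B_0,\dots,B_N$. For $g:\{-1,1\}\to\mathbb C$ and an integer $h\ge0$ put
\[
\av g_h:=\frac1N\sum_{j=1}^Ng(\eta_j)e^{ihx_j},\qquad a:=\av1_1 .
\]
Note that $\av\eta_0=\e^2G_N$. The interaction in \eqref{kur} equals $\frac\theta{2i}(ae^{-ix_j}-\bar ae^{ix_j})$. So It\^o's formula gives, for $h\ge1$,
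\begin{equation}\label{ito}
d\av g_h=\Big[-\big\langle(\tfrac{h^2}2-ih\omega\eta)g\big\rangle_h+\tfrac{h\theta}2\big(a\av g_{h-1}-\bar a\av g_{h+1}\big)\Big]dt+dM_h^g .
\end{equation}
Here $dM^g_h=\frac{ih}N\sum_jg(\eta_j)e^{ihx_j}dB_j$, which has rate at most $h^2\max|g|^2\,\e^4$.

We single out three averages:
\[
u:=\av{g_1}_1,\quad w:=\av{\eta-2i\omega}_1,\quad y:=\av{g_2}_2,
\]
where
\[
g_1:=1+2i\omega\eta,\qquad g_2:=\frac{g_1}{2-2i\omega\eta}.
\]
Then $V_N(t)=\e^{-1}u(\e^{-2}t)$. Because $\eta^2=1$,
\[
(\tfrac12-i\omega\eta)g_1=\tfrac\theta2,\qquad
(\tfrac12-i\omega\eta)(\eta-2i\omega)=\tfrac\lambda2(\eta-2i\omega)-i\omega\theta .
\]
Writing $M^u,M^w,M^y$ for the martingale parts, \eqref{ito} therefore becomes
\begin{align}
du&=\big[i\omega\theta\e^2G_N\,a-\tfrac\theta2\,\bar a\av{g_1}_2\big]dt+dM^u,\label{du}\\
dw&=\big[-\tfrac\lambda2w+\tfrac\theta2\big(\e^2G_N\,a-\bar a\av{\eta-2i\omega}_2\big)\big]dt+dM^w,\label{dw}\\
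dy&=\big[-\av{g_1}_2+\theta\big(a\av{g_2}_1-\bar a\av{g_2}_3\big)\big]dt+dM^y.\label{dy}
\end{align}
Also $g_2=\frac{1-2\omega^2+3i\omega\eta}{2(1+\omega^2)}$. Expanding $g_1$ and $g_2$ in the basis $1,\ \eta-2i\omega$, we obtain
\begin{equation}\label{lin}
u=\lambda a+2i\omega w,\qquad \av{g_2}_1=ka+\frac{3i\omega}{2(1+\omega^2)}\,w,\qquad k:=\frac{1-8\omega^2}{2(1+\omega^2)} .
\end{equation}
In this notation $\kappa=\omega\theta/\lambda$ and $\gamma=\theta^2k/(2\lambda^3)$.

\subsection{Collapsing Processes}

Fix $r>0$. From now on $\prec$ refers to the stopping time
\[
\tau:=\inf\{t\ge0:\lambda|a(t)|\ge(\sqrt r+1)\e\}\wedge T\e^{-2}.
\]
By Chebyshev's inequality, $G_N\prec1$ and $\av g_h(0)\prec\e^2$ for $h\ge1$. In particular, w.h.p.\ $\lambda|a|\le(\sqrt r+1)\e$ on $[0,\tau]$.

\begin{lemma}\label{lmfast}
For every $g$ and every $h\ge2$,
\[
\av g_1\prec\e,\qquad \av g_h\prec\e^2,\qquad w\prec\e^2 .
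\]
\end{lemma}

\begin{proof}
By linearity we may take $g$ to be the indicator of $\eta=1$ or of $\eta=-1$. For $h\ge1$, equation \eqref{ito} then has the form of Lemma \ref{lmdamp}, with
\[
\Lambda=\tfrac{h^2}2\mp ih\omega,\qquad f=\tfrac{h\theta}2\big(a\av g_{h-1}-\bar a\av g_{h+1}\big).
\]
The initial value is $\prec\e^2$, and so is $\osc M^g_h$ by Lemma \ref{lmmart}(i).

Since $|\av g_{h\pm1}|\le1$, we have $f\prec\e$. Thus $\av g_h\prec\e$ for every $h\ge1$. For $h\ge2$ this improves the bound on $f$ to $f\prec\e^2$, and so $\av g_h\prec\e^2$.

Lastly, apply Lemma \ref{lmdamp} to \eqref{dw}, with $\Lambda=\lambda/2$ and a forcing term that is $\prec\e^3$.
\end{proof}

\subsection{Perturbation of the Critical Mode}

The term $\av{g_1}_2$ in \eqref{du} also appears in \eqref{dy}. We eliminate it by setting
\[
U:=u-\frac\theta{2\lambda}\,\bar u\,y .
\]
By Lemma \ref{lmfast} and \eqref{lin},
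\begin{equation}\label{close}
u\prec\e,\qquad y\prec\e^2,\qquad U-u\prec\e^3,\qquad a-u/\lambda\prec\e^2 .
\end{equation}

\begin{lemma}\label{lmnf}
There is a complex Brownian motion $Z$ of our filtration, not depending on $r$ or $T$, such that
\begin{equation}\label{dU}
dU=\big[i\kappa\e^2G_N\,U-\gamma|U|^2U+\mathcal R\big]dt+\sqrt\theta\,\e^2dZ+dM,
\end{equation}
where $\mathcal R\prec\e^4$ and the rate of $M$ is $\prec\e^6$.
\end{lemma}

\begin{proof}
\emph{Step 1: the drift.} By \eqref{lin}, \eqref{close} and Lemma \ref{lmfast}, the drifts in \eqref{du} and \eqref{dy} are
\begin{align*}
D^u&=i\kappa\e^2G_N\,u-\frac\theta{2\lambda}\,\bar u\av{g_1}_2+O_\prec(\e^4),\\
D^y&=-\av{g_1}_2+\frac{\theta k}{\lambda^2}\,u^2+O_\prec(\e^3).
\end{align*}
By the product rule, the drift of $U$ is
\[
D^u-\frac\theta{2\lambda}\Big(\bar uD^y+y\overline{D^u}+\frac d{dt}[\overline{M^u},M^y]\Big).
\]
Here $y\overline{D^u}\prec\e^5$, and the last term is at most $C\e^4$ in modulus. The two terms containing $\av{g_1}_2$ cancel, which leaves
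\[
i\kappa\e^2G_N\,u-\frac{\theta^2k}{2\lambda^3}|u|^2u+O_\prec(\e^4).
\]
The cubic coefficient is $\gamma$. Replacing $u$ by $U$ costs $O_\prec(\e^5)$.

\emph{Step 2: the noise.} The martingale part of $U$ is
\[
M^u-\frac\theta{2\lambda}\int\big(\bar u\,dM^y+y\,d\overline{M^u}\big).
\]
The integral has rate at most $C\e^4(|u|^2+|y|^2)\prec\e^6$.

It remains to treat $M^u$. Write $M^u=\sqrt\theta\,\e^2Z_0$. Since $|g_1|^2=\theta$,
\[
d[Z_0,\overline{Z_0}]=dt,\qquad d[Z_0,Z_0]=-b\,dt,\qquad b:=\av{g_1^2}_2/\theta\prec\e^2 .
\]
Choose a Borel square root on $\mathbb C$, and define $Z$ by $Z(0)=0$ and
\[
dZ:=\frac{dZ_0+\sqrt b\,dB_0}{\sqrt{1+|b|}} .
\]
Then $d[Z,\overline Z]=dt$ and $[Z,Z]=0$, so $Z$ is a complex Brownian motion. The rate of $Z_0-Z$ is $2-2(1+|b|)^{-1/2}\le|b|$. Hence the rate of $M^u-\sqrt\theta\,\e^2Z$ is $\prec\e^6$.
\end{proof}

\subsection{Identification of the Limit and Convergence}

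\paragraph{Proof of Proposition \ref{prcoup}.}
We rescale and pass to the rotating frame:
\[
X(t):=\e^{-1}e^{-i\kappa G_Nt}\,U(\e^{-2}t),\qquad
W(t):=\e\int_0^{\e^{-2}t}e^{-i\kappa\e^2G_Ns}\,dZ(s).
\]
By L\'evy's theorem, $W$ is a complex Brownian motion independent of $G_N$. Let $V$ be the solution of \eqref{lim} driven by $W$. From \eqref{dU},
\[
X(t)=-\gamma\int_0^t|X|^2X\,ds+\sqrt\theta\,W(t)+\mathcal E(\e^{-2}t),
\]
where
\[
\mathcal E(t):=\e^{-1}U(0)+\e^{-1}\int_0^te^{-i\kappa\e^2G_Ns}\big(\mathcal R\,ds+dM\big).
\]
We have $U(0)\prec\e^2$, $\mathcal R\prec\e^4$ and $\tau\le T\e^{-2}$. Together with Lemma \ref{lmmart}(ii), this gives $\mathcal E\prec\e$.

By \eqref{close}, $U-\lambda a\prec\e^2$. So w.h.p.\ $|X|\le\sqrt r+2$ on $[0,\e^2\tau]$, while $|V|\le\sqrt r$ on $[0,T_r]$. The map $z\mapsto|z|^2z$ is Lipschitz on the disc of radius $\sqrt r+2$. Gronwall's lemma thus shows that, for every $\delta\in(0,1)$, w.h.p.
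\begin{equation}\label{gron}
\sup_{t\le\e^2\tau\wedge T_r}|X(t)-V(t)|\le C\sup_{t\le\tau}|\mathcal E(t)|\le\e^{1-\delta}.
\end{equation}

We now remove $\tau$. On the event $\e^2\tau<T\wedge T_r$ we have $\lambda|a(\tau)|\ge(\sqrt r+1)\e$. Outside an event of vanishing probability, this forces $|X(\e^2\tau)|\ge\sqrt r+\frac12$, which contradicts \eqref{gron}. Hence $\e^2\tau\ge T\wedge T_r$ w.h.p.

The estimate for $V_N$ follows from \eqref{gron} and $U-u\prec\e^3$. Each non-critical process is $\e^{-1}$ times a fixed linear combination of real and imaginary parts of $w$, $\av1_h$ and $\av\eta_h$, with $h\ge2$, taken at time $\e^{-2}t$. Its estimate is therefore Lemma \ref{lmfast}. \qed

\medskip
To pass to Theorem \ref{thK} we need some information on the exit times of $V$.

\begin{lemma}\label{lmexit}
If $\gamma\ge0$, then $P(T_r\le T)\le\theta T/r$. If $\gamma<0$, then with $K:=\sqrt{2\theta/|\gamma|}$,
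\[
E[T_{r''}-T_{r'}]\le\frac5{|\gamma|}\Big(\frac1{K+r'}-\frac1{K+r''}\Big),\qquad 0\le r'<r''.
\]
\end{lemma}

\begin{proof}
By It\^o's formula, the drift of $F(|V|^2)$ is $\mathcal AF(|V|^2)$, where
\[
\mathcal AF(q)=(\theta-2\gamma q^2)F'(q)+\theta qF''(q).
\]
For $\gamma\ge0$, take $F(q)=q$. This gives $rP(T_r\le T)\le E|V(T\wedge T_r)|^2\le\theta T$.

For $\gamma<0$, take $F(q)=-1/(K+q)$. Using $\theta=|\gamma|K^2/2$ and $Kq\le K^2/4+q^2$,
\[
\mathcal AF(q)\ge|\gamma|\,\frac{K^2/2+2q^2-Kq}{(K+q)^2}\ge|\gamma|\,\frac{K^2/4+q^2}{(K+q)^2}\ge\frac{|\gamma|}5 .
\]
Optional stopping yields $\frac{|\gamma|}5E[T_{r''}\wedge t-T_{r'}\wedge t]\le F(r'')-F(r')$. Let $t\to\infty$. The case $r'=0$ shows that all the exit times are integrable, and the general case follows.
\end{proof}

\paragraph{Proof of Theorem \ref{thK}.}
In the coupling of Proposition \ref{prcoup}, the law of $V$ does not depend on $N$, and $V$ is independent of $G_N$. Also $G_N\to G$ in law. It is therefore enough to prove uniform approximation in probability.

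(a) Here $\gamma\ge0$. By Lemma \ref{lmexit}, $V$ does not explode and $P(T_r\le T)\to0$ as $r\to\infty$. Proposition \ref{prcoup} then shows that $V_N(t)-e^{i\kappa G_Nt}V(t)$ and the non-critical processes collapse to zero.

(b) Here $\gamma<0$. Taking $r'=0$ and $r''\to\infty$ in Lemma \ref{lmexit} shows that the explosion time has finite mean.

Now let $0<r'<r<r''$. Proposition \ref{prcoup}, used at level $r''$, shows that w.h.p.
\[
T\wedge T_{r'}\le T\wedge T_{N,r}\le T\wedge T_{r''}.
\]
So the estimates of that proposition hold up to time $T\wedge T_{N,r}$, which gives the collapse. The time $T\wedge T_r$ lies between the same two bounds, and $E[T_{r''}-T_{r'}]\to0$ as $r',r''\to r$ by Lemma \ref{lmexit}. Hence $T\wedge T_{N,r}-T\wedge T_r\to0$ in probability. The paths of $V$ are uniformly continuous on $[0,T\wedge T_{r''}]$, and $G_N$ is bounded in probability. We may therefore replace $t\wedge T_{N,r}$ by $t\wedge T_r$ in $V(\cdot)$ and in $e^{i\kappa G_N\,\cdot}$, with an error that collapses to zero. \qed

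\paragraph{Proof of Proposition \ref{prnec}.}
Since $|\widetilde V|=|V|$, the two processes have the same exit time $T_r$. Integrating over $G$, we get for $0\le s<t\le T$
\[
E\big[\widetilde V(t)\overline{\widetilde V(s)};\,T_r>t\big]
=e^{-\kappa^2(t-s)^2/2}\,E\big[V(t)\overline{V(s)};\,T_r>t\big].
\]
The two expectations involve the same bounded functional of the stopped path. Choose $t\in(0,T]$ with $E[|V(t)|^2;T_r>t]>0$. Such a $t$ exists, since otherwise $V$, and with it $W$, would vanish on $[0,T\wedge T_r)$. By dominated convergence, the expectation on the right is nonzero for $s$ close to $t$. As $\kappa\neq0$, the two expectations differ, and so do the laws. \qed

\end{document}
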